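\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dmin}{\delta^0}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\KL}{KL}

\title{Polynomial bounds for oriented Hamilton cycles in robust expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio recently proved that an $n$-vertex robust $(\nu,\tau)$-outexpander
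with minimum semidegree $\eta n\geq8\tau n$ contains every orientation of a
Hamilton cycle once $n\geq\exp(K/\nu^4)$. We replace this exponential bound by
a polynomial one: for fixed $\eta$, it suffices that $\nu\geq n^{-1/3+o(1)}$.
For the directed Hamilton cycle we show that $\nu\geq C(\eta)\log n/n$
suffices. This is best possible up to the logarithm, and improves the bound
$n^{-1/13+o(1)}$ of Lo and Patel. We also determine, up to logarithmic factors,
how large a random set must be to inherit robust expansion, and how much
expansion it inherits.

All three results rest on a container lemma in which a longer fingerprint
forces stronger expansion. For arbitrary orientations we combine it with an
entropy argument from card shuffling, and for directed cycles with the
topological version of Hall's theorem.
\end{abstract}

\section{Introduction}

Let $0<\nu\leq\tau<1$. An $n$-vertex digraph $G$ is a \emph{robust
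$(\nu,\tau)$-outexpander} if, whenever $S\subseteq V(G)$ and
$\tau n\leq|S|\leq(1-\tau)n$, at least $|S|+\nu n$ vertices have at least
$\nu n$ inneighbors in $S$. K\"uhn, Osthus, and Treglown~\cite{KOT} showed that
large robust outexpanders of linear minimum semidegree have a directed Hamilton
cycle. Taylor~\cite{Taylor} extended this to every orientation of a Hamilton
cycle, generalizing work of H\"aggkvist and Thomason~\cite{HT} and
Kelly~\cite{Kelly} on oriented graphs. The proofs in~\cite{KOT,Taylor} use the
regularity lemma.

Two quantitative versions are known. Lo and Patel~\cite{LP} found a directed
Hamilton cycle when $\nu>4(\log^2n/n)^{1/13}$, and suggested that much weaker
expansion should be enough. DeBiasio~\cite[Theorem~1.3]{D} found every
orientation when $n\geq\exp(K/\nu^4)$, which requires $\nu$ to be at least of
order $(\log n)^{-1/4}$. He proved more, namely that $G$ is \emph{universally
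Hamilton-connected}: every oriented path on $n$ vertices can be embedded with
its two ends at any two prescribed vertices. Our main theorem reaches the same
conclusion with a polynomial bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Let
$0<\nu\leq\tau\leq\frac\eta8<\frac18$, and let $G$ be an $n$-vertex robust
$(\nu,\tau)$-outexpander with $\dmin(G)\geq\eta n$. If
$$n\geq K\nu^{-3}\eta^{-4}\log^5n,$$
then $G$ is universally Hamilton-connected, and so contains every orientation
of a Hamilton cycle.
\end{theorem}

As $\eta\geq\nu$, the hypothesis holds for every $\eta$ once
$n\geq K\nu^{-7}\log^5n$. For the directed orientation we obtain an almost
optimal bound.

\begin{theorem}\label{thm:directed}
There is an absolute constant $K$ with the following property. Let
$0<\nu\leq\tau\leq\frac\eta4<\frac14$, and let $G$ be an $n$-vertex robust
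$(\nu,\tau)$-outexpander with $\dmin(G)\geq\eta n$. If
$$n\geq K\nu^{-1}\eta^{-2}\log n,$$
then $G$ has a directed Hamilton path from any vertex to any other. In
particular, it has a directed Hamilton cycle.
\end{theorem}

The conclusion fails for $\nu=1/n$: take three disjoint complete digraphs of
equal order and two further vertices joined both ways to everything. Thus, for
fixed $\eta$, Theorem~\ref{thm:directed} is sharp up to a factor $O(\log n)$.
We do not know whether a bound of this order holds for all orientations; see
Section~\ref{sec:concluding}.

Our third theorem concerns random samples. By~\cite[Theorem~1.2]{D}, a random
set of order $\nu^{-4+o(1)}$ inherits robust expansion with parameter
$\nu^{8+o(1)}$. The appendix of~\cite{D} gives the parameter $\nu^2/64$ with an
unspecified sample size. (For the sampling of other kinds of expansion,
see~\cite{CHS}.) Throughout the paper, let
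$$\rho=\frac{\nu}{96\log(2e/\nu)}.$$
An ordered pair $(X,Y)$ of $m$-subsets of $V(G)$ \emph{expands} if, for every
$A\subseteq X$ with $|A|\geq\frac54\tau m$, at least
$\min\{m,|A|+\frac\nu2m\}$ vertices of $Y$ have at least $\rho m$ inneighbors
in $A$.

\begin{theorem}[Inheritance]\label{thm:inherit}
There is an absolute constant $K$ with the following property. Let
$0<\nu\leq\tau\leq\frac\eta2<\frac12$, let $G$ be an $n$-vertex robust
$(\nu,\tau)$-outexpander with $\dmin(G)\geq\eta n$, and let
$K\nu^{-2}\log^2(1/\nu)\leq m\leq n$. Suppose that $X=Y$ is a uniformly random
$m$-set, or that $2m\leq n$ and $(X,Y)$ is a uniformly random pair of disjoint
$m$-sets. Then $(X,Y)$ expands with probability at least $1-e^{-\nu^2m/8}$. In
the first case, $G[X]$ is then a robust $(\rho,2\tau)$-outexpander.
\end{theorem}

Both exponents are optimal. For small $\nu$, large $n$, and $\tau\geq2\nu$,
delete from the complete digraph all edges inside a set $A$ of order
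$(\frac12-2\nu)n$. The result is a robust $(\nu,\tau)$-outexpander. A sample of
order $m\leq\nu^{-2}$ has at least half of its vertices in $A$ with probability
bounded away from zero, and then it is not a robust outexpander at all. A large
sample has about $(\frac12-2\nu)m$ vertices in $A$, so its expansion parameter
is $O(\nu)$.

\subsection{Applications}

The Hall-type statement~\cite[Theorem~1.1]{D} is proved there for samples of
order $\nu^{-4}\log n$. Theorem~\ref{thm:inherit} improves this as well.

\begin{corollary}\label{cor:hall}
In the second case of Theorem~\ref{thm:inherit}, suppose that
$\tau\leq\frac\eta8$. With probability at least $1-3e^{-\nu^2m/8}$, every subset
$A$ of $X$ or of $Y$ with $|A|\leq\frac m2$ has at least $(1+\frac\nu4)|A|$
outneighbors, and at least as many inneighbors, in the other set.
\end{corollary}

We prove Theorem~\ref{thm:main} as the case $k=1$ of a linkage theorem.

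\begin{theorem}[Universal linkage]\label{thm:linked}
There is an absolute constant $K$ with the following property. Let
$0<\nu\leq\tau\leq\frac\eta8<\frac18$, and let $G$ be an $n$-vertex robust
$(\nu,\tau)$-outexpander with $\dmin(G)\geq\eta n$, where
$n\geq Kk\nu^{-3}\eta^{-4}\log^5n$. Let $Q_1,\ldots,Q_k$ be oriented paths of
total order $n$, each of length at least $K\nu^{-1}\eta^{-3}\log^3n$. For all
distinct vertices $u_1,v_1,\ldots,u_k,v_k$, there are vertex-disjoint copies of
$Q_1,\ldots,Q_k$ in $G$ such that $Q_i$ starts at $u_i$ and ends at $v_i$.
\end{theorem}

It follows that the bound $\exp(K/\nu^{40})$ in the linkage theorem
of~\cite{D} can also be made polynomial (Remark~\ref{rem:linked}).

\subsection{Overview}

In Section~\ref{sec:inherit} we follow~\cite{D} in using the Kleitman--Winston
algorithm~\cite{KW}. The new point is that a fingerprint of length $t$ forces
$4\rho tn$ extra expansion in its container. This surplus pays for the union
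bound over fingerprints of that length.

In Section~\ref{sec:oriented} we send many oriented paths through a sequence of
random layers, as in the pipelines of H\"aggkvist and Thomason~\cite{HT}. One
has to control which path arrives at which vertex. In~\cite{HT,D} this is done
by sorting networks, which need many subpaths with the same orientation, and
finding these by the pigeonhole principle has an exponential cost. We choose
the matchings between the layers at random instead, and show that they shuffle
the paths thoroughly whatever their orientations. The proof adapts Morris's
entropy method for card shuffles~\cite{Morris}.

In Section~\ref{sec:directed} we avoid sampling altogether. We prove a Hall-type
theorem for linear forests, whose hypothesis follows from the container lemma.
A gadget of logarithmic order then joins the paths of the forest.
Section~\ref{sec:concluding} describes what remains open.

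\subsection{Notation}

Unless stated otherwise, digraphs have no loops or parallel edges, and $n\geq2$.
We write $N^+(v)$ and $N^-(v)$ for the out- and inneighborhood of $v$, and
$N^\pm(A)=\bigcup_{v\in A}N^\pm(v)$. The minimum of all in- and outdegrees is
$\dmin(G)$. A digraph is \emph{connected} if its underlying graph is, and
components are understood in the same sense. The length of a path is its number
of edges. Logarithms are natural.

We use Hoeffding's inequality~\cite{Hoeffding}: if $S$ is a uniformly random
$s$-subset of a set and $R$ is fixed, then $|S\cap R|$ exceeds its mean by $a$
with probability at most $e^{-2a^2/s}$, and likewise for the lower tail. For a
sum $\xi$ of independent indicators with mean $\mu$, we use the Chernoff bounds
$\Pr(\xi\leq\mu/2)\leq e^{-\mu/8}$, and $\Pr(\xi\geq a)\leq2^{-a}$ for
$a\geq6\mu$.

\section{Inheritance of expansion}\label{sec:inherit}

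In this section, $0<\nu\leq\tau\leq\frac\eta2<\frac12$, and $G$ is a robust
$(\nu,\tau)$-outexpander on an $n$-set $V$ with $\dmin(G)\geq\eta n$. We assume
that $\nu n\geq100\log n$. Then $\log(2e/\nu)\leq\log n$, so
\begin{equation}\label{eq:rho}
 \rho\geq\frac{\nu}{96\log n}\qquad\text{and}\qquad\rho n\geq1.
\end{equation}

\subsection{Containing sparse pairs}

For a sequence $Z$ of vertices, let $P_Z=V\setminus N^-(Z)$. The estimate
\eqref{eq:harmonic} in the next proof comes from the classical analysis of the
greedy set cover algorithm~\cite{Chvatal}.

\begin{lemma}[Container lemma]\label{lem:container}
There are a family $\cZ$ of nonempty sequences of distinct vertices, called
\emph{fingerprints}, and sets $Q_Z\subseteq V$ for $Z\in\cZ$, such that
\begin{enumerate}
\item for every nonempty $T\subseteq V$, some $Z\in\cZ$ satisfies
$Z\subseteq T\subseteq Q_Z$;
\item every $Z\in\cZ$ of length $t$ satisfies
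$$|P_Z|+|Q_Z|\leq(1-\nu-4\rho t)n\qquad\text{or}\qquad|P_Z|\leq(\tau-4\rho t)n.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Set $d=\nu n$ and fix a nonempty set $T$. Start with $R_0=V$. Given $R_{i-1}$,
stop if every vertex of $T$ has fewer than $d/2$ inneighbors in $R_{i-1}$.
Otherwise choose $z_i\in T$ maximizing $a_i=|N^-(z_i)\cap R_{i-1}|$, and set
$R_i=R_{i-1}\setminus N^-(z_i)$. This produces a nonempty sequence
$Z=(z_1,\ldots,z_t)$ of distinct vertices with $R_t=P_Z$. Let $\cZ$ consist of
all sequences arising in this way. The sets $R_i$ and the numbers $a_i$ are
determined by $Z$, so we may define $Q_Z$ to be the set of vertices $v$ with
$$|N^-(v)\cap R_{i-1}|\leq a_i\ \text{ for all }i\in[t]
\qquad\text{and}\qquad|N^-(v)\cap R_t|<d/2.$$
Then (i) holds.

For (ii), form a random set $U\subseteq V\setminus P_Z$ by including each vertex
of $R_{i-1}\setminus R_i$ independently with probability $8\rho n/a_i<1$. We
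have $\E|U|=8\rho nt\geq8$, so $|U|\geq4\rho nt$ with probability at least
$1-e^{-1}$. Let $v\in Q_Z$ and $b_i=|N^-(v)\cap R_i|$. Since
$a_i\geq\max\{b_{i-1},d/2\}$,
\begin{equation}\label{eq:harmonic}
 \E|N^-(v)\cap U|=8\rho n\sum_{i=1}^t\frac{b_{i-1}-b_i}{a_i}
 \leq8\rho n\int_0^n\frac{dx}{\max\{x,d/2\}}
 =8\rho n\log\frac{2e}\nu=\frac d{12}.
\end{equation}
Hence $|N^-(v)\cap U|\geq d/2$ with probability at most $2^{-d/2}<\frac1{2n}$.
We can therefore choose $U$ so that $S=P_Z\cup U$ has order at least
$|P_Z|+4\rho nt$, and every vertex of $Q_Z$ has fewer than $d$ inneighbors in
$S$.

As $Q_Z$ is nonempty, $n-|S|\geq\eta n-d\geq\tau n$. If $|S|\geq\tau n$, then
robust expansion gives $|Q_Z|\leq n-|S|-d$, which implies the first
alternative. If $|S|<\tau n$, the second holds.
\end{proof}

\subsection{Random sets}

A set $S$ is \emph{heavy} for a fingerprint $Z$ of length $t$ if
$$|S\cap R|>\Bigl(\frac{|R|}n+\frac\nu4+\rho t\Bigr)|S|
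\quad\text{for some }R\in\{P_Z,Q_Z\}.$$

\begin{lemma}\label{lem:heavy}
If a pair $(X,Y)$ of $m$-sets does not expand, then $X$ or $Y$ is heavy for some
fingerprint $Z\subseteq Y$.
\end{lemma}

\begin{proof}
Let $A\subseteq X$ witness the failure, and let $B$ be the set of vertices of
$Y$ with fewer than $\rho m$ inneighbors in $A$. Then $B\neq\emptyset$ and
$|A|+|B|>(1-\frac\nu2)m$. Take a fingerprint with $Z\subseteq B\subseteq Q_Z$,
say of length $t$. We have $|A|\leq|X\cap P_Z|+\rho tm$ and
$|B|\leq|Y\cap Q_Z|$. If neither $X$ nor $Y$ is heavy for $Z$, then the two
alternatives of Lemma~\ref{lem:container}(ii) give, respectively,
$$|A|+|B|\leq\Bigl(1-\frac\nu2-\rho t\Bigr)m
\qquad\text{and}\qquad|A|\leq\Bigl(\tau+\frac\nu4-2\rho t\Bigr)m<\frac54\tau m.$$
Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inherit}]
For large $K$ we have $\nu n\geq100\log n$ and $\nu\rho m\geq2\log(5m)$. We use
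the weighted union bound of Blais and Seth~\cite{BS}, as in~\cite{D}. A
fingerprint $Z$ of length $t$ lies in $Y$ with probability at most $(m/n)^t$.
Condition on this event. Then $Y\setminus Z$ is a uniformly random subset of
$V\setminus Z$ of its order, and so is $X$ in the disjoint case. For
$S\in\{X,Y\}$ and any fixed $R$, the conditional mean of $|S\cap R|$ is
therefore at most $m|R|/n+t$, and $t\leq\rho tm/2$. So the conditional
probability that $X$ or $Y$ is heavy for $Z$ is at most
$$4\exp\Bigl(-2\Bigl(\frac\nu4+\frac{\rho t}2\Bigr)^2m\Bigr)
\leq4e^{-\nu^2m/8}e^{-\nu\rho tm/2}\leq4e^{-\nu^2m/8}(5m)^{-t}.$$
There are at most $n^t$ fingerprints of length $t$. By Lemma~\ref{lem:heavy},
the failure probability is at most
$e^{-\nu^2m/8}\sum_{t\geq1}4\cdot5^{-t}=e^{-\nu^2m/8}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hall}]
Except with probability $2e^{-\nu^2m/8}+4me^{-\eta^2m/2}\leq3e^{-\nu^2m/8}$,
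both $(X,Y)$ and $(Y,X)$ expand, and each vertex of either set has at least
$\eta m/2$ in- and outneighbors in the other. The degrees deal with
$|A|\leq\eta m/4$. Suppose that $A\subseteq X$ is larger, so $|A|>2\tau m$. The
bound on outneighbors follows from the expansion of $(X,Y)$. The set
$B=Y\setminus N^-(A)$ sends no edge to $A$, so the expansion of $(Y,X)$ gives
$|B|<\frac54\tau m$ or $|B|\leq m-|A|-\frac\nu2m$. Either bound suffices. The
case $A\subseteq Y$ is symmetric.
\end{proof}

Later we need pairs of random sets which depend on each other. Call a set $S$
\emph{typical} if it is heavy for no fingerprint and
$|N^\pm(v)\cap S|\geq\frac34\eta|S|$ for all $v\in V$ and both signs. By
Lemma~\ref{lem:heavy}, any two typical sets of the same order form a pair which
expands.

\begin{lemma}\label{lem:typical}
If $\nu\rho s\geq2\log n$, then a uniformly random $s$-set fails to be typical
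with probability at most $3ne^{-\nu^2s/8}$.
\end{lemma}

\begin{proof}
The degree condition fails with probability at most $2ne^{-\eta^2s/8}$. The set
is heavy for some fingerprint with probability at most
$\sum_{t\geq1}2n^te^{-\nu^2s/8-\nu\rho ts}\leq2e^{-\nu^2s/8}$.
\end{proof}

\section{Oriented Hamilton cycles in robust expanders}\label{sec:oriented}

\subsection{Shuffling with perfect matchings}

We write $\Ent$ for Shannon entropy, $I$ for mutual information, and $\KL$ for
relative entropy. The \emph{deficiency} $\df(\phi)$ of a random injection $\phi$
between two fixed finite sets is the logarithm of the number of such injections,
minus $\Ent(\phi)$. It is nonnegative, and vanishes exactly when $\phi$ is
uniform. For probability vectors $p,u$ we have
\begin{equation}\label{eq:hellinger}
 \|\sqrt p-\sqrt u\|_2^2\leq\KL(p\,\|\,u)\leq(2+\log s)\|\sqrt p-\sqrt u\|_2^2,
\end{equation}
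where the upper bound assumes that $p\leq su$ coordinatewise. These standard
inequalities follow termwise from
$(\sqrt x-1)^2\leq x\log x-x+1\leq(2+\log\max\{x,1\})(\sqrt x-1)^2$. We also use
that $\|\sqrt p-\sqrt u\|_2^2$ is jointly convex in $p$ and $u$.

\begin{definition}\label{def:rich}
A bipartite graph with parts $X,Y$ of order $s$ is \emph{rich} if its minimum
degree is at least $\frac34\eta s$, and $e(A,B)>4s/\eta$ whenever
$A\subseteq X$ and $B\subseteq Y$ satisfy $|A|,|B|\geq\frac14\eta s$ and
$|A|+|B|\geq(1-\frac\nu4)s$.
\end{definition}

\begin{lemma}\label{lem:rich}
Let $0<\nu\leq\frac\eta4<\frac14$ and $\eta^2s\geq16$. Delete at most $\nu s/4$
vertices from each part of a rich graph, leaving parts $X',Y'$.
\begin{enumerate}
\item If $|X'|=|Y'|$, then the remaining graph has a perfect matching.
\item For every partition of $X'$ into nonempty sets $A_1,A_2$, some $u\in A_1$
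and $u'\in A_2$ have two common neighbors in $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The remaining graph has minimum degree at least $\eta s/2$. A violation of
Hall's condition gives nonempty sets $A\subseteq X'$ and $B\subseteq Y'$ with
$e(A,B)=0$ and $|A|+|B|>|X'|$. The degree bound forces $|A|,|B|>\eta s/2$,
contradicting richness. This proves (i).

Suppose that (ii) fails. Partition $Y'=Y_1\cup Y_2$ so that every vertex of
$Y_i$ has at least $\eta s/4$ neighbors in $A_i$. Among any more than $4/\eta$
vertices of $Y_i$, two have a common neighbor in $A_i$. So every vertex of
$A_{3-i}$ has at most $4/\eta$ neighbors in $Y_i$, and
$e(A_{3-i},Y_i)\leq4s/\eta$. It follows that
$|Y_i|\geq\eta s/2-4/\eta\geq\eta s/4$, and then $|A_i|\geq\eta s/4$, for
$i=1,2$. One of $|A_1|+|Y_2|$ and $|A_2|+|Y_1|$ is at least $(1-\frac\nu4)s$,
again contradicting richness.
\end{proof}

The next lemma is the main step. Its use of the chain rule and of fair swaps
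follows Morris~\cite{Morris}, and the comparison along paths is in the spirit
of Diaconis and Saloff-Coste~\cite{DSC}. We regard a perfect matching as a
bijection from $X$ to $Y$.

\begin{lemma}[Shuffling lemma]\label{lem:shuffle}
There is an absolute constant $c>0$ with the following property. Let
$0<\nu\leq\frac\eta4<\frac14$ and $\nu\eta^2s\geq800$, and let $H$ be a rich
graph with parts $X,Y$ of order $s$. There is a random perfect matching $\pi$
of $H$ such that every random bijection $\phi$ from a fixed $s$-set to $X$,
independent of $\pi$, satisfies
$$\df(\pi\circ\phi)\leq\Bigl(1-\frac{c\nu\eta^3}{\log^2s}\Bigr)\df(\phi).$$
\end{lemma}

\begin{proof}
Set $z=8/\eta$ and $q=\lfloor\nu\eta^2s/400\rfloor$. Then
$q\geq\nu\eta^2s/800$ and $qz\leq\nu\eta s/50$.

\medskip\noindent\emph{Step 1: a graph of swaps.}
Call a pair of vertices of $X$ \emph{thick} if they have at least $\eta^2s/16$
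common neighbors. A vertex is \emph{attached} to a set $B\subseteq X$ if it has
fewer than $\eta s/4$ neighbors outside $N_H(B)$. If $|B|\leq z$, then an
attached vertex outside $B$ forms a thick pair with some vertex of $B$, because
it has at least $\eta s/2$ neighbors in $N_H(B)$.

We build disjoint \emph{blocks} $B_1,\ldots,B_q\subseteq X$ in turn, each with a
spanning tree, and reserve some vertices of $Y$ along the way. Start $B_b$ with
any vertex outside the earlier blocks. While some vertex outside the earlier
blocks is not attached to $B_b$, apply Lemma~\ref{lem:rich}(ii) after deleting
the earlier blocks and the reserved vertices. We obtain an attached vertex $u$
and an unattached vertex $u'$ with two unreserved common neighbors. Reserve
these two neighbors for the pair $uu'$. If $u\notin B_b$, add it to the tree
through a thick pair. Then add $u'$ through the pair $uu'$.

Initially $|N_H(B_b)|\geq\frac34\eta s$, and each round increases this by at
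least $\eta s/4$. So there are at most $4/\eta-3$ rounds. Each block thus has at
most $z$ vertices and reserves at most $z$ vertices. This also justifies the
applications of Lemma~\ref{lem:rich}, since $qz\leq\nu s/4$.

Let $\Gamma$ be the graph on $X$ consisting of the $q$ trees and, for each $b$
and each $u\notin B_1\cup\cdots\cup B_b$, one thick pair joining $u$ to $B_b$.
Every edge of $\Gamma$ meets a block, so a matching $N$ in $\Gamma$ has at most
$qz$ edges. We can assign two common neighbors to each edge of $N$, all
distinct. Indeed, we use the reserved vertices where there are any, and choose
unreserved vertices greedily for the other edges, which are thick; this is
possible because $3qz\leq\eta^2s/16$. Since $2qz\leq\nu s/4$,
Lemma~\ref{lem:rich}(i) gives a perfect matching $M_N$ of $H$ which matches the
ends of each edge of $N$ to its two assigned neighbors. Composing $M_N$ with the
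transpositions given by any subset of $N$ yields another perfect matching of $H$.

\medskip\noindent\emph{Step 2: the random matching.}
Identify $X$ with $[s]$ by listing first the vertices in no block and then
$B_q,\ldots,B_1$. List each block in the reverse of the order in which it was
built, so that its final segments span subtrees. For $i<j$, define a possibly
random path $R_{ij}$ from $i$ to $j$ in $\Gamma$ as follows.
\begin{itemize}
\item If $i$ and $j$ lie in the same block, use its tree.
\item If $j\in B_b$ and $i\notin B_b$, use the edge from $i$ to $B_b$ and then
the tree of $B_b$.
\item If $j$ is in no block, then neither is $i$. Choose $b\in[q]$ uniformly,
and use the edges from $i$ and $j$ to $B_b$ together with the tree of $B_b$.
\end{itemize}
Each path has at most $z+1$ edges and lies in $\{i,\ldots,s\}$. For an edge $e$
of $\Gamma$, set
$$w(e)=\sum_{i<j}\frac{\Pr(e\in R_{ij})}{s-i+1}.$$
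A vertex $v$ lies on $R_{ij}$ only if $v=i$, or $j$ is $v$ or lies in the block
of $v$, or the randomly chosen block contains $v$. Hence
$$\sum_{e\ni v}w(e)\leq2\Bigl(1+z(1+\log s)+\frac sq\Bigr)\leq\Delta$$
for an integer $\Delta=O(\nu^{-1}\eta^{-2}\log s)$. Let $a$ be a common
denominator of the weights. Replace each $e$ by $aw(e)$ parallel edges, color
the edges greedily with $2a\Delta$ colors, and let $N$ be a uniformly random
color class. Then $N$ is a matching and $\Pr(e\in N)=w(e)/(2\Delta)$.

Let $\theta$ be the permutation of $X$ which swaps the ends of each $e\in N$
according to an independent fair bit $\xi_e$. We take $\pi=M_N\circ\theta$.

\medskip\noindent\emph{Step 3: an upper bound on the deficiency.}
Let $\sigma=\phi^{-1}$, and write $\sigma_{<i}=(\sigma(1),\ldots,\sigma(i-1))$.
For $k\geq i$, let $p_{ik}$ be the conditional law of $\sigma(k)$ given
$\sigma_{<i}$. For $k,l\geq i$, define
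$$h_i(k,l)=\bigl(\E\|\sqrt{p_{ik}}-\sqrt{p_{il}}\|_2^2\bigr)^{1/2}.$$
Each $h_i$ satisfies the triangle inequality. For $e=kl$ with $k<l$, set
$h(e)=h_k(k,l)$. By convexity, $h_i(k,l)\leq h(e)$ for all $i\leq k$.

Given $\sigma_{<i}$, the uniform distribution $u_i$ on the unused values is the
average of $p_{ij}$ over $j\geq i$. The chain rule, \eqref{eq:hellinger}, and
convexity give
$$\df(\phi)=\sum_{i=1}^s\E\KL(p_{ii}\,\|\,u_i)
\leq(2+\log s)\sum_{i<j}\frac{h_i(i,j)^2}{s-i+1}.$$
For every outcome of $R_{ij}$, the triangle and Cauchy--Schwarz inequalities
give $h_i(i,j)^2\leq(z+1)\sum_{e\in R_{ij}}h(e)^2$. Therefore
\begin{equation}\label{eq:def-upper}
 \df(\phi)\leq(2+\log s)(z+1)\sum_ew(e)h(e)^2.
\end{equation}

\medskip\noindent\emph{Step 4: the gain in entropy.}
Fix $N$ and let $\sigma'=\sigma\circ\theta$. Order the edges of $N$ by their
smaller ends, and let $\xi_{<e}$ denote the bits of the edges before $e$. Since
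$\Ent(\sigma'\mid\xi)=\Ent(\sigma)$,
$$\Ent(\sigma')-\Ent(\sigma)=I(\xi;\sigma')=\sum_{e\in N}I(\xi_e;\sigma'\mid\xi_{<e}).$$
Let $e=kl$ with $k<l$. Every edge of $N$ which meets $[k-1]$ precedes $e$, so
$\sigma'$ and $\xi_{<e}$ determine $\sigma_{<k}$. Also $\xi_e$ is independent of
$(\sigma,\xi_{<e})$. With $r=\frac12(p_{kk}+p_{kl})$, we obtain
\begin{align*}
 I(\xi_e;\sigma'\mid\xi_{<e})&=I(\xi_e;\sigma',\xi_{<e})
 \geq I(\xi_e;\sigma'(k)\mid\sigma_{<k})\\
 &=\tfrac12\E\bigl(\KL(p_{kk}\,\|\,r)+\KL(p_{kl}\,\|\,r)\bigr)\geq\tfrac14h(e)^2,
\end{align*}
where the last step uses \eqref{eq:hellinger} and the triangle inequality. For
fixed $N$, the bijections $\pi\circ\phi$ and $\sigma'$ determine each other.
Averaging over $N$,
$$\Ent(\pi\circ\phi)\geq\Ent(\pi\circ\phi\mid N)
\geq\Ent(\phi)+\frac1{8\Delta}\sum_ew(e)h(e)^2.$$
The lemma follows from \eqref{eq:def-upper}, since
$8\Delta(2+\log s)(z+1)=O(\nu^{-1}\eta^{-3}\log^2s)$.
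\end{proof}

\subsection{Routing through random layers}

Let $P_1,\ldots,P_m$ be oriented paths of length $L$, let $X_0,\ldots,X_L$ be
disjoint $m$-subsets of $V(G)$, and let $\phi_0\colon[m]\to X_0$ be a bijection.
A bijection $\phi_L\colon[m]\to X_L$ is \emph{reachable} if there are bijections
$\phi_t\colon[m]\to X_t$, for $0<t<L$, such that
$\phi_0(j)\phi_1(j)\cdots\phi_L(j)$ is a copy of $P_j$ for every $j$.

\begin{lemma}[Routing lemma]\label{lem:routing}
There is an absolute constant $C$ with the following property. Let
$0<\nu\leq\tau\leq\frac\eta5<\frac15$, and let $G$ be an $n$-vertex robust
$(\nu,\tau)$-outexpander with $\dmin(G)\geq\eta n$. Suppose that
$$L\geq C\nu^{-1}\eta^{-3}\log^3n,\qquad m\geq C\nu^{-2}\eta^{-1}\log^2n,
\qquad(L+1)m\leq n.$$
Fix oriented paths $P_1,\ldots,P_m$ of length $L$, and choose
$(X_0,\ldots,X_L,\phi_0)$ uniformly at random. With probability at least
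$1-n^3e^{-\nu^2m/16}$, at least two thirds of the bijections $[m]\to X_L$ are
reachable.
\end{lemma}

\begin{proof}
Take $C$ large. Then Section~\ref{sec:inherit} applies. By \eqref{eq:rho}, every
$s\geq m/2$ satisfies $\nu\rho s\geq2\log n$, $\nu\rho\eta s>16$, and
$\nu\eta^2s\geq800$.

Let $X,Y$ be disjoint typical sets of order $s\geq m/2$. The edges from $X$ to
$Y$ form a rich graph. Indeed, let $A,B$ be as in Definition~\ref{def:rich}.
Since $(X,Y)$ expands and $|A|\geq\frac54\tau s$, at least $\nu s/4$ vertices of
$B$ have at least $\rho s$ inneighbors in $A$. Thus
$e(A,B)\geq\nu\rho s^2/4>4s/\eta$. By symmetry, the edges from $Y$ to $X$ also
form a rich graph. Let $\pi^+_{X,Y}$ and $\pi^-_{X,Y}$ be the random bijections
$X\to Y$ which Lemma~\ref{lem:shuffle} provides for these two graphs. If $X$ or
$Y$ is not typical, let both be uniformly random bijections instead. In every
case they multiply deficiency by at most $1-\gamma$, where
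$\gamma=c\nu\eta^3/\log^2n$.

Fix the layers $X_t$. We obtain $\phi_t$ from $\phi_{t-1}$ as follows. Group the
indices $j$ according to whether the $t$th edge of $P_j$ points forward (sign
$+$) or backward (sign $-$). Let $J$ be a smaller group, possibly empty, with
sign $\epsilon$, and let $\bar J=[m]\setminus J$. Sample $\pi$ from
$\pi^\epsilon_{X_{t-1},X_t}$ and set $\phi_t=\pi\circ\phi_{t-1}$ on $J$. Let
$$X'_t=X_{t-1}\setminus\phi_{t-1}(J)\qquad\text{and}\qquad
Y'_t=X_t\setminus\phi_t(J).$$
These sets have order $|\bar J|\geq m/2$. Using fresh randomness, sample $\pi'$
from $\pi^{-\epsilon}_{X'_t,Y'_t}$ and set $\phi_t=\pi'\circ\phi_{t-1}$ on
$\bar J$. If all the sets $X_t,X'_t,Y'_t$ are typical, then $\phi_L$ is
reachable.

We claim that, whatever the distribution of $\phi_0$,
\begin{equation}\label{eq:contract}
 \df(\phi_t)\leq(1-\gamma)\df(\phi_{t-1}).
\end{equation}
Write $\alpha,\beta$ for the restrictions of $\phi_{t-1}$ to $J,\bar J$, and
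$\alpha',\beta'$ for those of $\phi_t$. Write
$\df(\beta\mid\cdot)=\log(|\bar J|!)-\Ent(\beta\mid\cdot)$. Then
$\df(\phi_{t-1})=\df(\alpha)+\df(\beta\mid\alpha)$ with both terms nonnegative,
and similarly for any other random bijection. Extend $\alpha$ uniformly at
random to a bijection $\tilde\alpha\colon[m]\to X_{t-1}$, independently of
$\pi$. Then
$$\df(\alpha')\leq\df(\pi\circ\tilde\alpha)\leq(1-\gamma)\df(\tilde\alpha)
=(1-\gamma)\df(\alpha).$$
The pair $(\alpha,\pi)$ determines $\alpha'$, $X'_t$, and $Y'_t$, and
conditionally on this pair $\pi'$ is independent of $\beta$. So
$$\df(\beta'\mid\alpha')\leq\df(\beta'\mid\alpha,\pi)
\leq(1-\gamma)\df(\beta\mid\alpha,\pi)=(1-\gamma)\df(\beta\mid\alpha).$$
Adding the two inequalities proves \eqref{eq:contract}.

First apply \eqref{eq:contract} with $\phi_0$ uniform. It shows that every
$\phi_t$ is uniform given the layers. When the layers are random too, each of
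the $3L+1$ sets $X_t,X'_t,Y'_t$ is therefore a uniformly random subset of $V(G)$
of its order. By Lemma~\ref{lem:typical}, some of them fails to be typical with
probability at most $12Lne^{-\nu^2m/16}$. By Markov's inequality, except with
probability $72Lne^{-\nu^2m/16}\leq n^3e^{-\nu^2m/16}$, the choice of
$(X_0,\ldots,X_L,\phi_0)$ is such that $\phi_L$ is reachable with conditional
probability at least $\frac56$.

Now fix such a choice and apply \eqref{eq:contract} with this deterministic
$\phi_0$. We get $\df(\phi_L)\leq e^{-\gamma L}\log(m!)\leq\frac1{18}$. By
Pinsker's inequality, $\phi_L$ is within total variation distance $\frac16$ of
uniform. Hence the reachable bijections have density at least
$\frac56-\frac16=\frac23$.
\end{proof}

\subsection{From routing to universal linkage}

\begin{proof}[Proof of Theorem~\ref{thm:linked}]
Let $L=\lceil3C\nu^{-1}\eta^{-3}\log^3n\rceil$, and take $K$ large compared with
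$C$. Then every $Q_i$ has length at least $2L$, and $2k(L+1)\leq\nu n/10$.

We first make all lengths divisible by $2L$. Starting at $u_i$, greedily embed
an initial segment of $Q_i$ whose length is the remainder of the length of $Q_i$
modulo $2L$. Keep these segments disjoint from each other and from the other
prescribed vertices. Delete all but the last vertex of each segment, and regard
that vertex as the new $u_i$. At most $\nu n/10$ vertices are deleted. Directly
from the definition, the remaining digraph $G'$ is a robust
$(\frac\nu2,\frac{10}9\tau)$-outexpander with
$\dmin(G')\geq\frac9{10}\eta|G'|$, and these parameters are admissible in
Lemma~\ref{lem:routing}.

Let $Q$ be the disjoint union of the remaining paths, so $|Q|=|G'|$. Split $Q$
into $m$ edge-disjoint subpaths of length $2L$, and call their ends
\emph{anchors}. We have $m\geq n/(3L)$. For large $K$, this meets the
requirement on $m$ in Lemma~\ref{lem:routing} and gives
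\begin{equation}\label{eq:prob}
 2n^3e^{-(\nu/2)^2m/16}<n^{-2k}.
\end{equation}
Cut each subpath at its midpoint, and read each half from its anchor to the
midpoint. The first halves form a family of $m$ vertex-disjoint paths of length
$L$, and so do the second halves.

Let $\psi\colon V(Q)\to V(G')$ be a uniformly random bijection. For either
family, let $X_t$ be the image of the vertices at distance $t$ from the starts
of its paths, and let $\phi_0(j)$ be the image of the start of its $j$th path.
These are distributed as in Lemma~\ref{lem:routing}. The two families have the
same last layer $X_L$, namely the image of the midpoints.

With probability at least $n^{-2k}$, the map $\psi$ sends the $2k$ ends of $Q$
to the prescribed vertices. By \eqref{eq:prob}, we can choose such a $\psi$ for
which the conclusion of Lemma~\ref{lem:routing} holds for both families. Some
bijection $[m]\to X_L$ is then reachable for both. Take the two corresponding
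systems of paths. They agree at the midpoints, they place every anchor at its
image under $\psi$, and their inner layers are disjoint from each other and from
the images of the anchors and midpoints. Their union is the required copy of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is the case $k=1$ of Theorem~\ref{thm:linked}. Given an
oriented cycle on $n$ vertices, remove one edge, and embed the resulting path so
that the tail and head of that edge go to the tail and head of an edge of $G$.
\end{proof}

\begin{remark}\label{rem:linked}
Theorem~1.5 of~\cite{D} links $k\leq\beta^{-2}$ paths of order at least
$1/\beta$, where $\beta\leq\nu^3/64$ and $\tau\leq\eta/2048$. It remains true
for $n\geq K\nu^{-22}$. Indeed, $k\leq\min\{\beta n,\beta^{-2}\}\leq n^{2/3}$.
By~\cite[Lemma~3.4]{D}, two given vertices are joined by a copy of any oriented
path of length $\ell\geq2\nu^{-3}$ which avoids any given set of at most
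$\nu^3n/4-\ell$ other vertices. So, for a suitable constant $K'$, the paths of
length less than $K'\nu^{-4}\log^3n$ can be embedded one at a time, avoiding the
other prescribed ends and using at most $\nu^3n/4$ vertices in all.
Theorem~\ref{thm:linked} applies to what remains.
\end{remark}

\section{Directed Hamilton cycles in robust expanders}\label{sec:directed}

\subsection{A Hall-type theorem for linear forests}

For a finite simplicial complex $\cK$, let $\kappa(\cK)\in\{0,1,\ldots,\infty\}$
be the supremum of the $k$ such that $\widetilde H_j(\cK;\mathbb Q)=0$ for all
$j\leq k-2$. A nonempty simplex has $\kappa=\infty$. For a vertex $e$ of $\cK$,
the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:mv}
 \kappa(\cK)\geq\min\{\kappa(\cK-e),\ \kappa(\operatorname{lk}_{\cK}e)+1\}.
\end{equation}
We use the topological Hall theorem, which originates in work of Aharoni and
Haxell~\cite{AH}, in the homological form due to Meshulam~\cite{Meshulam}.

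\begin{theorem}[\cite{AH,Meshulam}]\label{thm:tophall}
Let $E_1,\ldots,E_r$ be disjoint sets of vertices of $\cK$. Suppose that, for
every nonempty $T\subseteq[r]$, the subcomplex induced on $\bigcup_{i\in T}E_i$
has $\kappa\geq|T|$. Then some face consists of one element from each $E_i$.
\end{theorem}

For a directed multigraph $D$, possibly with loops, let $\cF(D)$ be the complex
of edge sets which have all outdegrees at most one and contain no directed cycle
or loop. Up to reversal of edges, this is Kozlov's complex of directed
trees~\cite{Kozlov}; see also~\cite{Engstrom}.

\begin{lemma}\label{lem:forest-complex}
If $M,Z\subseteq V(D)$ are disjoint and every vertex of $M$ sends an edge to
$Z$, then $\kappa(\cF(D))\geq|M|$.
\end{lemma}

\begin{proof}
We use induction on the number of edges, and may assume that $M\neq\emptyset$.
Mark one edge from each vertex of $M$ to $Z$. If all other edges are loops, then
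$\cF(D)$ is a nonempty simplex. Otherwise, let $e=ab$ be an unmarked edge with
$a\neq b$. By induction, $\kappa(\cF(D)-e)\geq|M|$.

The link of $e$ is $\cF(D')$, where $D'$ is obtained by deleting all edges
leaving $a$ and redirecting to $b$ all edges entering $a$. The hypothesis holds
in $D'$ for $(M\setminus\{a\},Z)$ if $a\notin Z$, and for
$(M\setminus\{b\},Z\cup\{b\})$ if $a\in Z$. So the link has $\kappa\geq|M|-1$,
and \eqref{eq:mv} completes the proof.
\end{proof}

\begin{corollary}\label{cor:forest}
Let $D$ be a digraph and $T_0\subseteq V(D)$. Suppose that every nonempty
$T\subseteq T_0$ has a subset $Z$ with $|N^-(Z)\setminus Z|\geq|T|$. Then $D$
contains a union of vertex-disjoint directed paths in which the heads of the
edges are exactly the vertices of $T_0$.
\end{corollary}

\begin{proof}
For $v\in T_0$, let $E_v$ be the set of edges entering $v$. Given $T$, apply
Lemma~\ref{lem:forest-complex} to the edges entering $T$, with
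$M=N^-(Z)\setminus Z$. This verifies the hypothesis of
Theorem~\ref{thm:tophall} for $\cF(D)$. The resulting face is acyclic and has
all in- and outdegrees at most one.
\end{proof}

\subsection{Connectors}

A \emph{switch} consists of four distinct vertices $u,u',v,v'$ and the four
edges from $\{u,u'\}$ to $\{v,v'\}$. A \emph{connector} is a digraph whose edges
are partitioned into \emph{pieces}, each a single edge or a switch, so that the
edges leaving any vertex lie in at most one piece, and so do the edges entering
it. Its \emph{entrances} are its vertices of indegree zero, and its \emph{exits}
are those of outdegree zero. Every component has equally many entrances and
exits. Merging cycles along a connected system of switches goes back to Gilmore
and Gomory~\cite{GG}, and the Hamilton routers in~\cite{Muyesser} play a similar
role.

For the rest of the section, let $G$ be as in Theorem~\ref{thm:directed} with
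$K$ large. Write $V=V(G)$ and $k=\lceil2\eta^{-1}\log n\rceil$.

\begin{lemma}\label{lem:connector}
For all distinct $x,y\in V$, there is a connected connector
$\Gamma\subseteq G+yx$ on at most $\nu n/2$ vertices, with $yx$ as a piece, such
that every vertex of $G$ has at least $k$ outneighbors among the entrances of
$\Gamma$.
\end{lemma}

\begin{proof}
Set $q=\lceil4/\eta\rceil$ and $r=k+2q$. Independently put each vertex other
than $x,y$ into $A$, into $B$, or into neither, where the first two
probabilities are both $16r/(\eta n)$. Each of $|N^+(v)\cap A|$ and
$|N^-(v)\cap B|$ has mean at least $8r$, and so is less than $r$ with
probability at most $e^{-r}\leq n^{-2}$. By Markov's inequality and a union
bound, we can choose $A,B$ so that $|A|+|B|\leq64r/\eta$ and every vertex has at
least $r$ outneighbors in $A$ and at least $r$ inneighbors in $B$.

Start with the connector consisting of the edge $yx$ and the isolated vertices
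of $A\cup B$. Each operation below merges two components and adds at most two
vertices. So $\Gamma$ always has $O(\eta^{-2}\log n)$ vertices, which is at most
$\nu n/2$. This has two consequences.

First, among any $q$ vertices, two have two common outneighbors outside
$\Gamma$. Otherwise the $q$ vertices would together have at least
$q\eta n/2-\binom q2>n$ outneighbors. The same holds for inneighbors. Second,
$G-V(\Gamma)$ is connected. Otherwise one of its components $S$ would satisfy
$\tau n\leq|S|\leq(1-\tau)n$ by the degree condition, while
$|N^+(S)|\leq|S|+\nu n/2$.

While at least $q$ components meet $A\cup\{x\}$, choose an exit in each of $q$
of them, and add a switch from two of these exits to two new vertices. Next,
while at least $q$ components meet $B$, choose an entrance in each of $q$ of
them, and add a switch from two new vertices to two of these entrances. Every
component keeps an entrance and an exit throughout. At the end there are fewer
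than $2q$ components, all vertices of $A$ are entrances, and all vertices of $B$
are exits.

While $\Gamma$ is disconnected, we add a directed path of length two or three,
with new inner vertices, from an exit of one component to an entrance of
another. Its edges become single-edge pieces. Each such path uses up one
entrance and one exit, and the merged component still has both. Fewer than $2q$
paths are added. Hence every vertex always has at least $k$ outneighbors among
the entrances and at least $k$ inneighbors among the exits.

It remains to show that such a path exists. Suppose not. Then, for each
$v\notin V(\Gamma)$, the exits in $N^-(v)$ and the entrances in $N^+(v)$ all lie
in a single component $\Gamma_v$. Moreover, $\Gamma_u=\Gamma_v$ for each edge
$uv$ of $G-V(\Gamma)$. Since $G-V(\Gamma)$ is connected, $\Gamma_v$ does not
depend on $v$. But every component has an entrance, and this entrance has an
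inneighbor outside $\Gamma$. So $\Gamma$ is connected, a contradiction.
\end{proof}

\subsection{From linear forests to Hamilton paths}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Given $x\neq y$, take $\Gamma$ from Lemma~\ref{lem:connector}. It has no
isolated vertices, so no entrance is an exit. Let $T_0$ consist of
$V\setminus V(\Gamma)$ and the entrances, and let $U$ consist of
$V\setminus V(\Gamma)$ and the exits. Then $|T_0|=|U|$. Let $D$ be formed by the
edges of $G$ from $U$ to $T_0$. To apply Corollary~\ref{cor:forest}, we need,
for each nonempty $T\subseteq T_0$, a set $Z\subseteq T$ with
\begin{equation}\label{eq:need}
 |(N_G^-(Z)\cap U)\setminus Z|\geq|T|.
\end{equation}

Suppose first that $|T|\leq(1-2\tau)n$. Take a fingerprint with
$Z\subseteq T\subseteq Q_Z$ from Lemma~\ref{lem:container}. Since $\rho n\geq1$,
part (ii) of that lemma gives
$$|N_G^-(Z)|-|Z|\geq\min\{|T|+\nu n,\ (1-\tau)n\}=|T|+\nu n.$$
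As $|V\setminus U|\leq\nu n/2$, this implies \eqref{eq:need}.

Suppose next that $|T|>(1-2\tau)n$ and $|T_0\setminus T|\geq k$. Every vertex
has at least $\eta n/2$ outneighbors in $T$, and $n(1-\eta/2)^k<1$. So, with
positive probability, $k$ independent uniform choices from $T$ form a set $Z$
with $N_G^-(Z)=V$. The left side of \eqref{eq:need} is then at least
$|U|-k\geq|T|$.

Finally, suppose that $|T_0\setminus T|<k$. Let $Z$ be the set of entrances in
$T$. Lemma~\ref{lem:connector} gives $N_G^-(Z)=V$, and $Z$ is disjoint from $U$.
The left side of \eqref{eq:need} is $|U|\geq|T|$.

Let $F$ be the union of paths given by Corollary~\ref{cor:forest}. It has
$|T_0|=|U|$ edges, so every vertex of $U$ is the tail of one of them. Add to $F$
the single-edge pieces of $\Gamma$ and a perfect matching from each switch. We
obtain a cover of $V$ by disjoint directed cycles. Each cycle meets $\Gamma$,
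because $F$ is acyclic.

Choose the matchings so that the number of cycles is least. If the two chosen
edges of a switch lay on different cycles, then changing to its other matching
would merge these cycles. Hence the vertices of each piece lie on one cycle. As
$\Gamma$ is connected, all of its vertices lie on one cycle, which is therefore
a Hamilton cycle of $G+yx$. Removing $yx$ leaves a directed Hamilton path of $G$
from $x$ to $y$. For a Hamilton cycle of $G$, take $yx$ to be an edge of $G$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The natural final form of Theorem~\ref{thm:main} would say that, for fixed
$\eta$, the condition $\nu n\geq K(\eta)$ already forces every orientation of a
Hamilton cycle. We have not proved this. Theorem~\ref{thm:directed} comes within
a factor $\log n$ of it for the directed orientation, but for arbitrary
orientations there remains a gap between $\nu=n^{-1}$ and $\nu=n^{-1/3+o(1)}$.

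The exponent $3$ is the limit of routing through uniformly random layers. The
layers must have order at least about $\nu^{-2}$, by the example following
Theorem~\ref{thm:inherit}. There must also be at least about $\nu^{-1}$ of them.
To see this, let $uv$ be an edge on $[n]$, for $u\neq v$, whenever
$v\leq u+3\nu n$, or $v\leq n/4$, or $u\geq3n/4$. For $\nu n\geq2$ and
$\tau\geq2\nu$, this is a robust $(\nu,\tau)$-outexpander with minimum
semidegree at least $n/4-2$. Every directed path from $1$ to $n$ has length at
least $1/(6\nu)$. The same example shows that, for fixed $\eta$, the lower bound
on the lengths in Theorem~\ref{thm:linked} is optimal up to a polylogarithmic
factor.

\end{document}
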